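\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\D{{\mathbb D}}
\def\H{{\mathcal H}}
\def\U{{\mathcal U}}
\def\K{{\mathcal K}}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\wt{\widetilde}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{A Rips construction for aspherical 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{aspherical manifold, Rips construction, relative hyperbolicity, Dehn filling}
\subjclass{20F65, 57K40}

\begin{abstract}
We ask which groups are quotients of closed aspherical 4-manifold groups by small normal subgroups. We prove that every finitely presented group is such a quotient, with a finitely generated kernel that has property (T). The kernel may instead be taken to be perfect and invisible in all finite and linear quotients. Thus asphericity places no restriction on the profinite completion, or on the linear representations, of the fundamental group of a closed 4-manifold.
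\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

A connected manifold is \emph{aspherical} if its universal cover is contractible. Let $Q$ be a finitely presented group. By a \emph{Rips sequence} for $Q$ we mean an exact sequence
\[
1\to K\to G\to Q\to 1
\]
in which $K$ is finitely generated. Rips \cite{Rips} found such a sequence with $G$ a small cancellation group and $K$ generated by two elements. Ollivier and Wise \cite{OW} arranged that $K$ has Kazhdan's property (T), and Belegradek and Osin \cite{BO} that $K$ is a quotient of a prescribed non-elementary hyperbolic group. These results transfer the behaviour of arbitrary groups to groups with good geometry.

It is natural to ask whether $G$ can be the fundamental group of a closed aspherical manifold. In dimension 3 it cannot in general: the quotient by a nontrivial finitely generated normal subgroup is virtually cyclic or virtually a surface group \cite{HJ}. In dimension 4 and above, the reflection group trick \cite{Davis} and hyperbolization \cite{DJ} give aspherical manifold groups that map onto $Q$. However, both procedures add many new generators, and neither controls the kernel. For instance, groups obtained by strict hyperbolization never have property (T) \cite{Bel}. Ratcliffe and Tschantz \cite{RT} used Dehn filling to control the first homology of some aspherical 4-manifolds. We know of no earlier construction that controls the kernel over an arbitrary $Q$.

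We answer the question in the first possible dimension. All our 4-manifolds $M$ are smooth and orientable.

\begin{thm}\label{Thm:Rips}
For every finitely presented group $Q$ there are a closed aspherical 4-manifold $M$ and an exact sequence
\[
1\to K\to\pi_1M\to Q\to 1
\]
in which $K$ is finitely generated and has property (T). Alternatively, $K$ can be taken to be generated by two elements.
\end{thm}

\begin{thm}\label{Thm:profinite}
For every finitely presented group $Q$ there are a closed aspherical 4-manifold $M$ and an epimorphism $\pi_1M\to Q$ with perfect kernel, through which every homomorphism from $\pi_1M$ to a finite or linear group factors.
\end{thm}

So $M$ has the same finite covers and the same flat vector bundles as any other space with fundamental group $Q$. Moreover $Q$ is the fundamental group of a plus construction on $M$, which is a manifold version of the fundamental group part of the Kan--Thurston theorem \cite{KT}. Taking $Q=\Z^k$ and $Q=F_2$ gives the following.

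\begin{cor}
For each $k\geq0$ there is a closed aspherical 4-manifold all of whose connected finite covers have first homology $\Z^k$. There is also one for which every connected cover of finite degree $d$ has first homology $\Z^{d+1}$.
\end{cor}

Both theorems follow from one statement. Throughout, $D$ is the dihedral group of order 22. Any two of its eleven reflections generate it, and their product has order 11.

\begin{thm}\label{Thm:main}
Let $\pi$ be a group with a finite 2-dimensional classifying space. Suppose that $\pi$ is non-elementary and hyperbolic relative to a finite, possibly empty, family $\H$ of finitely generated proper subgroups. Let $(q,\chi):\pi\to Q\times D$ be an epimorphism. Then there are a closed aspherical 4-manifold $M$ and epimorphisms
\[
\ker\chi\to\pi_1M\to Q
\]
whose composite is the restriction of $q$.
\end{thm}

The groups $\pi_1M$ that we construct contain $\Z^2$. We do not obtain hyperbolic examples.

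\medskip

We end the introduction with a word on the proof. We thicken a classifying space for $\pi$ and close it up by two rounds of reflections. The result is a manifold $E$ with many boundary components of the form $\Sigma\times S^1$. We fill these with manifolds $U\times S^1$, where $U$ is a handlebody. Such a filling can express all of $\pi_1\Sigma$ in terms of half of it. With a suitable pattern of boundary components, the fillings remove the added generators one after another.

To keep the filled manifold aspherical we need hyperbolicity of $\pi_1E$ relative to its boundary. This step resembles the approach of Charney and Crisp \cite{CC} to Artin groups. They study a group through a cocompact but improper action on a complex with CAT($-1$) cells, and pass from the complex to a coned-off Cayley graph by a relative Milnor--\v Svarc Lemma. In Section \ref{Sect:refl} a Coxeter complex with isotropy group $\pi$ is analogous to their Deligne complex. Their lemma is applied in the proof of Theorem \ref{Thm:double}, a general result on doubles, which we postpone to Section \ref{Sect:double}.

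Several other ingredients are borrowed. Making a subgroup surject by imposing long relations is Ol'shanskii's idea \cite{Ol}. Our handlebodies are those used by Baumslag \cite{Bau} to show that surface groups are residually free. Asphericity of deep fillings is due to Sun \cite{Sun} and Petrosyan and Sun \cite{PS}.

\section{Cell structures on 3-manifolds}\label{Sect:cells}

A \emph{polyhedral structure} on a closed 3-manifold $Y$ will mean a decomposition into embedded closed vertices, edges, faces and (3-dimensional) cells. Faces are discs and cells are balls, with the following exceptions. There are three \emph{special faces} $F_1,F_2,F_3$, each a surface with one boundary circle. The two \emph{special cells} $c_i^\pm$ adjacent to $F_i$ are copies of $F_i\times[0,1]$. We require:
\begin{itemize}
\item[(P1)] The 1-skeleton $\Ga$ is a simple graph. An edge with both ends in a face or cell belongs to that face or cell.
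\item[(P2)] Each face lies in exactly two cells. Two distinct cells meet in a face, an edge, a vertex or not at all. A face meets any other face, and any cell not containing it, in an edge, a vertex or not at all.
\end{itemize}

\begin{prop}\label{Prop:cells}
Let $Y$ be a closed connected 3-manifold. Suppose given three lists, each of 81 orientation-reversing elements of $\pi_1(Y,a)$. Then $Y$ has a polyhedral structure with the following properties.
\begin{itemize}
\item[(a)] $F_i$ is a boundary sum of 81 M\"obius bands and has 176 boundary edges. A basis of $\pi_1(F_i,a)$ maps to the $i$th list. Special cells with different indices meet only in the vertex $a$.
\item[(b)] The vertices can be ordered so that each has at most six earlier neighbours.
\item[(c)] There is a sequence of faces $F_1,F_2,F_3,F_4,\dots,F_l$ whose union contains every vertex, with the following property. For $j\geq4$, either $F_j$ is a quadrilateral with exactly three vertices in earlier faces, or it is a hexagon with exactly four vertices in earlier faces, and these four are consecutive.
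\end{itemize}
\end{prop}

We call the faces in (c) \emph{absorbing}.

\begin{proof}
\emph{Step 1: a triangulation.} Represent the three lists by disjoint embedded roses, and thicken each to a two-sided surface $F_i$ made of unlinked bands. These are M\"obius bands because their cores reverse orientation. Put $U_i=F_i\times[-1,1]$ and $\kappa_i=\partial F_i\times0$.

Choose a small ball $B$ about $a$, and push a finger of each $U_i$, containing an arc of $\kappa_i$, into $B$. Replace the contents of $B$ by the cone from $a$ on $\partial B$. Now the $U_i$ meet exactly in $a$, which lies on each $\kappa_i$. Let $c_i^\pm$ be the two halves of $U_i$, and let $\Sigma_i^\pm=c_i^\pm\cap\partial U_i$.

The closure of $Y\setminus(B\cup U_1\cup U_2\cup U_3)$ is a connected 3-manifold. Triangulate its boundary so that the part of each $\kappa_i$ outside $B$ has two edges. Arrange also that the pair of pants in $\partial B$ contains a triangle $b_1b_2b_3$ with $b_i\in\kappa_i$. Extend over the interior without subdividing the boundary \cite{Arm}, and add the cone from $a$ on the pair of pants.

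This triangulates the closure of $Y\setminus\bigcup U_i$. Each $\kappa_i$ has four edges, and there is a tetrahedron $\tau_0=ab_1b_2b_3$. Make all the $\kappa_i$ and $\Sigma_i^\pm$ full subcomplexes, by stellar subdivision of the simplices that violate fullness. This affects neither $\tau_0$ nor the $\kappa_i$.

\smallskip
\emph{Step 2: cubes.} Cut each tetrahedron into four \emph{big cubes} in the standard way, one at each vertex. Two big cubes meet in a common face, of some dimension, or not at all. The same holds for the intersection of a big cube with a full subcomplex. Cut each big cube into $22^3$ unit cubes. The unit cubes and the cells $c_i^\pm$ form a polyhedral structure, and $\kappa_i$ has $4\cdot2\cdot22=176$ edges.

Call the big cube of $\tau_0$ at $a$ the \emph{root}. Its three edges at $a$ lie in $\kappa_1,\kappa_2,\kappa_3$. The dual graph of the big cubes remains connected when the root is removed, because adjacent tetrahedra share three squares. So it has a spanning tree in which the root is a leaf, attached along a square not containing $a$.

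Identify each big cube with $[0,22]^3$ so that its parent in the tree lies across the face $z=0$. For the root, put $a$ at the origin and the child across $z=22$.

\smallskip
\emph{Step 3: hexagons.} In each big cube other than the root we choose horizontal unit edges $e_0,\dots,e_{21}$, with $e_k$ at height $k$. The edge $e_0$ joins $(3,3,0)$ to $(4,3,0)$ or to $(3,4,0)$. We choose between these so that $e_0$ is also horizontal in the coordinates of the parent. For $k\geq1$, the edge $e_k$ joins $(10,y_k,k)$ to $(11,y_k,k)$, where $y_k=5+3(k\bmod3)$.

The \emph{block} of $e_k$ is the union of the four unit cubes containing it. All these blocks are pairwise disjoint. Indeed, the block of an $e_0$ lies within distance 1 of one face of each big cube it meets, and at distance at least 2 from the other faces. The two coordinates along that face lie in $[2,4]\cup[18,20]$. The remaining blocks lie in $[10,11]\times[4,12]\times[0,22]$, and are separated from one another by their values of $y$ or $z$.

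Erase each $e_k$ and the two horizontal squares containing it. The two vertical squares containing $e_k$ merge into a hexagon, and the block becomes two $1\times1\times2$ boxes. The two boxes meet in the hexagon. Any other cell meets a box in a surviving unit square, edge or vertex, or not at all. Hence (P1) and (P2) still hold.

For (b), list the corners of big cubes first, then the other vertices on their edges, and then the rest. The last have valence at most six.

\smallskip
\emph{Step 4: the sequence.} We extend $F_1,F_2,F_3$ one face at a time. Call a vertex \emph{known} if it lies in a face already chosen. Treat the big cubes with parents before children, and each big cube one layer at a time.

In the root the three coordinate axes are known. So the bottom layer becomes known, by successively appending horizontal squares with three known vertices.

Suppose that the parent, if any, is known, together with all layers up to height $k$. We may assume that some vertex at height $k+1$ is known. In the root there is one on the vertical axis. In another cube, if neither top vertex of the hexagon at $e_k$ is known, we append that hexagon.

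Now consider the vertical unit squares between heights $k$ and $k+1$. If such a square is still a face and one of its top vertices is known, then the other is known or becomes so when the square is appended. A vertical square fails to be a face only if it contains an erased edge, and all erased edges in the cube are horizontal. Such a square can be bypassed using the other three vertical faces of an adjacent unit cube in its block. These survive, since blocks are disjoint. Thus the whole layer becomes known.
\end{proof}

\section{Reflection groups and relative hyperbolicity}\label{Sect:refl}

Fix $\pi$, $\H$, $q$ and $\chi$ as in Theorem \ref{Thm:main}. Note that $\pi$ is torsion-free.

\begin{lemma}\label{Lem:free}
The group $\ker q$ contains free subgroups $A_1,A_2,A_3$ of rank 81 with the following properties. They are undistorted in $\pi$, form a malnormal family, and meet all conjugates of members of $\H$ trivially. Each $A_i$ has a basis that $\chi$ sends to reflections generating $D$.
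\end{lemma}

\begin{proof}
The action of $\pi$ on its relative Cayley graph $X$ is acylindrical and non-elementary \cite{OsinAH}. The normal subgroup $\ker q$ maps onto $D$, so it is nontrivial, and hence infinite and non-elementary \cite{OsinAH}. It therefore contains a loxodromic element that generates a maximal virtually cyclic subgroup of $\pi$ \cite[Lemma 5.6]{Hull}.

Choose a finite symmetric subset of $\ker q$ that contains $1$ and this element, and generates a non-elementary subgroup mapping onto $D$. Take 243 independent random walks with steps in this subset. By Maher and Sisto \cite[Theorem 5]{MS}, with probability tending to 1 their endpoints freely generate a subgroup that is quasi-isometrically embedded and geometrically separated in $X$. Such a subgroup is undistorted and malnormal, and has no nontrivial parabolic element.

The images of the walks equidistribute in $D$. So we may also prescribe the images of the endpoints. Split the basis into three parts.
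\end{proof}

Thicken the classifying complex of $\pi$ to a compact 4-manifold $N$, built from handles of index at most 2, with orientation character $\det\circ\chi$. Then $N$ is aspherical, $Y=\partial N$ is connected, and $\pi_1Y\to\pi$ is onto. Apply Proposition \ref{Prop:cells} to lifts of the bases of the $A_i$, so that $\pi_1F_i=A_i$.

Let $\wt\Ga\subset\partial\wt N$ be the preimage of $\Ga$ in the universal cover. Define
\[
W=\<\,s_v\ (v\in\wt\Ga)\mid s_v^2,\ (s_vs_w)^{11}\text{ for each edge }vw\,\>,
\qquad G=W\rtimes\pi .
\]
Extend $\chi$ to $G$ by sending each $s_v$ to a reflection, equivariantly under $\pi$, so that adjacent vertices receive different reflections. This can be done one orbit at a time, by Proposition \ref{Prop:cells}(b). Let $\La$ be the kernel of $\chi:G\to D$.

A regular neighbourhood of $\Ga$ in $Y$ is a union of balls, one for each vertex, meeting in discs, one for each edge. Use the lifts of these balls as mirrors in Davis' basic construction
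\[
\U=(W\times\wt N)/\!\sim .
\]
A set of generators of $W$ generates a finite group exactly when the corresponding mirrors meet, and then their intersection is contractible. Hence $\U$ is a contractible 4-manifold with boundary \cite[Sections 8.2, 9.1 and 11.1]{Davis}. Its boundary is connected, since the part of $\partial\wt N$ outside the mirrors is connected and meets every mirror.

The group $G$ acts properly and cocompactly on $\U$. Point stabilizers inject in $D$, and the orientation character is $\det\circ\chi$. So
\[
N_1=\U/\La
\]
is a compact orientable aspherical 4-manifold.

Let $\sigma$ be a face or cell, with a chosen lift $\wt\sigma$. Write $W_{\wt\sigma}$ for the standard parabolic subgroup generated by the vertices of $\wt\sigma$, and put
\[
G_\sigma=W_{\wt\sigma}\rtimes\Stab_\pi(\wt\sigma),\qquad \La_\sigma=G_\sigma\cap\La .
\]
The group $\Stab_\pi(\wt\sigma)$ is trivial or conjugate to some $A_i$. Since $\sigma$ contains an edge, $\chi(G_\sigma)=D$.

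Remove the open neighbourhood of $\wt\Ga$ from $\wt\sigma$. By (P1), the $W_{\wt\sigma}$-translates of what remains form the basic construction for $W_{\wt\sigma}$, which is again contractible. Thus $\partial N_1$ is divided into connected aspherical 3-manifolds $Y_c$, one for each cell, along closed orientable surfaces $\Sigma_F$, one for each face. Their fundamental groups are $\La_c$ and $\La_F$. Each $\Sigma_F$ has negative Euler characteristic, since every face has at least four sides.

We call the lifts to $\U$ of the $Y_c$ \emph{walls}, and the lifts of the $\Sigma_F$ \emph{rims}. Each rim lies in exactly two walls.

\begin{prop}\label{Prop:relhyp}
Let $\H'$ be the family of subgroups of $\La$ induced by $\H$. Then:
\begin{itemize}
\item[(1)] $\La$ is hyperbolic relative to $\H'$ together with the groups $\La_F$;
\item[(2)] each $\La_c$ is finitely generated and undistorted, and meets the conjugates of members of $\H'$ trivially;
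\item[(3)] if $\alpha\neq\beta$ are walls or rims and $\Stab_\La\alpha\cap\Stab_\La\beta\neq1$, then $\alpha\cap\beta$ is a rim and this group is its stabilizer.
\end{itemize}
\end{prop}

\begin{proof}
Let $\D$ be the Davis complex of $W$. It is the Cayley graph with a 22-gon attached along each coset of an edge subgroup. Make these polygons regular and hyperbolic, with angles $2\pi/3$. Every vertex link is the simple graph $\wt\Ga$, so $\D$ is CAT($-1$).

The group $G$ acts cocompactly on $\D$. Vertex stabilizers are the conjugates of $\pi$, and all other point stabilizers are finite. The complex satisfies a linear isoperimetric inequality, and each edge lies in finitely many polygons. So its 1-skeleton is a fine hyperbolic graph, and $G$ is hyperbolic relative to $\pi$ \cite{Bow}. It follows that $G$ is hyperbolic relative to $\H$ \cite[Corollary 1.14]{DS}.

Walls and rims correspond to cosets $wW_{\wt\sigma}$. Each such coset spans a subcomplex of $\D$, which we call a \emph{residue}. Residues are convex: their links are full subgraphs, and a path of two edges in a link has length greater than $\pi$.

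The group $G_\sigma$ acts cocompactly on its residue, so it is quasiconvex relative to $\pi$ \cite{MW}. Its infinite intersections with conjugates of $\pi$ are conjugates of the $A_i$, which are undistorted. Hence $G_\sigma$ is undistorted \cite[Theorem 1.4]{Hr}.

Let $L\leq G$ preserve a residue $R$ and fix a vertex $x$. If $x\notin R$, then $L$ fixes the shortest segment from $x$ to $R$, and so is finite. If $x\in R$, then $L$ is conjugate into some $A_i$. With Lemma \ref{Lem:free}, this shows that $G_\sigma$ meets each conjugate of a member of $\H$ trivially. This proves (2).

Next let $L$ preserve two distinct residues $R$ and $R'$. Suppose that they are disjoint. They are then at positive distance, so the projection of $R'$ to $R$ is bounded. Thus $L$ fixes a point of $R$ and the shortest segment from it to $R'$, and $L$ is finite.

Suppose instead that they meet. After a translation they come from $W_{\wt\sigma}$ and $W_{\wt\tau}$, and their intersection comes from $W_{\wt\sigma\cap\wt\tau}$. By (P2) and malnormality of the $A_i$, the set $\wt\sigma\cap\wt\tau$ is a single lifted face, edge or vertex, or is empty.
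\begin{itemize}
\item If it is a face, then $L$ preserves the corresponding rim.
\item If it is an edge or a vertex, then $L$ preserves a polygon or an edge of $\D$, and is finite.
\item If it is empty, then $L\leq\Stab_\pi(\wt\sigma)\cap\Stab_\pi(\wt\tau)$, which is trivial by malnormality.
\end{itemize}
Since $\La$ is torsion-free, this proves (3).

It also shows that the $G_F$ form an almost malnormal family. A finitely generated, undistorted, almost malnormal subgroup that has finite intersection with every peripheral conjugate may be added to a peripheral structure (\cite[Theorem 1.5]{OsinE} and \cite[Theorems 1.5 and 10.1]{Hr}). Adding the $G_F$ one at a time, and passing to the finite index subgroup $\La$, gives (1).
\end{proof}

Double $N_1$ along its boundary, and remove an open tubular neighbourhood of each $\Sigma_F$. Call the result $E$. Its boundary components are the manifolds $\Sigma_F\times S^1$, where $\Sigma_F\times\{1\}$ is a parallel copy of $\Sigma_F$ inside $N_1$. Write $P_F=\La_F\times\Z$ for their fundamental groups.

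By Proposition \ref{Prop:relhyp} and Theorem \ref{Thm:double} below, $E$ is aspherical, the $P_F$ inject in $\pi_1E$, and they form a hyperbolically embedded family.

\section{Handlebody fillings}\label{Sect:fill}

We use the following form of the Dehn filling theorem (\cite[Theorem 7.19]{DGO} and \cite[Theorem 5.1]{Sun}). There are finite sets $\Phi_F\subset P_F\setminus\{1\}$ such that the following holds whenever $R_F\lhd P_F$ are normal subgroups disjoint from $\Phi_F$. Let $R$ be their normal closure in $\pi_1E$. Then $R\cap P_F=R_F$, and $R$ is the free product of conjugates $tR_Ft^{-1}$, with one $t$ from each coset of each $P_FR$.

Call an aspherical 4-manifold $V_F$ with boundary $\Sigma_F\times S^1$ a \emph{deep filling} if $P_F\to\pi_1V_F$ is onto and kills no element of $\Phi_F$.

\begin{lemma}[cf. {\cite[Theorem 4.2]{PS}}]\label{Lem:asph}
If every $V_F$ is a deep filling, then $M=E\cup\bigcup V_F$ is aspherical.
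\end{lemma}

\begin{proof}
The universal cover $\wt M$ is obtained from the cover $E'$ of $E$ with group $R$, by attaching a contractible space along each component of $\partial E'$. These components are aspherical, and their groups are the free factors of $R$. So $H_k(\partial E')\to H_k(E')$ is an isomorphism for $k\geq1$. By the Mayer--Vietoris sequence, $H_k(\wt M)=0$ for $k\geq2$.
\end{proof}

\begin{lemma}\label{Lem:handle}
Let a closed orientable surface $\Sigma$ be the union, along their common boundary, of two connected surfaces $S$ and $S'$ with the same negative Euler characteristic. Let $\Phi\subset\pi_1\Sigma\setminus\{1\}$ be finite. Then $\Sigma$ bounds a handlebody $U$ such that $\pi_1S\to\pi_1U$ is an isomorphism and no element of $\Phi$ dies in $U$.
\end{lemma}

\begin{proof}
The surface $\Sigma$ is the double of $S$, so it bounds $S\times[0,1]$. Change the identification by the $n$th power of the product of Dehn twists, supported in $S'$, about the boundary curves. Let $f_n:\pi_1\Sigma\to\pi_1S$ be the resulting map. It is the identity on $\pi_1S$, and is injective on $\pi_1S'$.

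An element $\gamma$ that is not conjugate into either subgroup is a cyclic concatenation of essential arcs, lying alternately in $S$ and $S'$. Then $f_n(\gamma)$ is conjugate to
\[
a_1c_1^{\pm n}a_2c_2^{\pm n}\cdots a_rc_r^{\pm n},
\]
where the $a_i$ are essential arcs in $S$ and the $c_i$ are boundary loops. Since the arcs are essential, $c_i$ does not commute with $a_{i+1}c_{i+1}a_{i+1}^{-1}$. Baumslag's lemma \cite{Bau} says that such a product in a free group is nontrivial for all large $n$.
\end{proof}

We now choose the fillings. In each case $V_F=U\times S^1$, with $U$ given by Lemma \ref{Lem:handle}. We take for $\Phi$ the set of nontrivial projections to $\La_F$ of elements of $\Phi_F$.

\smallskip
\emph{Absorbing faces.} The surface $\Sigma_F$ covers the orbifold $\Sigma_F/D$. This is the face $F$ with a mirror side for each vertex and a corner of angle $\pi/11$ for each edge. For $F=F_j$ we cut it into two suborbifolds $O_j$ and $O_j'$ of equal Euler characteristic.

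If $j\leq3$, let $O_j'$ be a collar of the boundary, and let $O_j$ be the rest. Their Euler characteristics are $-176/2+176/22=-80$ and $1-81=-80$.

If $j\geq4$, the vertices lying in earlier faces give three or four consecutive sides. Cut along an arc joining the midpoints of the first and last of these sides, and let $O_j$ be the piece containing the sides between them. Both pieces have three mirror sides if $F_j$ is a quadrilateral, and both have four if it is a hexagon.

Let $B_j\leq G_{F_j}$ be the group of $O_j$. For $j\leq 3$ it is $A_j$, if we choose the lift of $F_j$ suitably. For $j\geq4$ it is generated by reflections $s_v$ with $v$ lying over earlier faces.

The groups of both pieces map onto $D$. Indeed $\chi(A_j)=D$, and every other piece contains a corner. So the preimages $S$ and $S'$ of the pieces in $\Sigma_{F_j}$ are connected, and $\pi_1S=B_j\cap\La$. Apply Lemma \ref{Lem:handle}, and attach $U\times S^1$ by the identity map. This filling is deep, and
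\begin{equation}\label{eq:absorb}
\La_{F_j}\text{ and }B_j\cap\La\text{ have the same image in }\pi_1V_{F_j}.
\end{equation}

\smallskip
\emph{Other faces.} View $\Sigma_F$ as the double of a planar surface and apply Lemma \ref{Lem:handle}. Choose a map $u:\Sigma_F\to S^1$ that has degree one on a nonseparating meridian of $U$. Attach $U\times S^1$ by $(x,z)\mapsto(x,u(x)z)$.

A nontrivial element of the kernel of $P_F\to\pi_1V_F$ projects to a nontrivial element of $\La_F$ that dies in $U$. So this filling is deep. The meridian maps to a generator of the circle factor, and hence
\begin{equation}\label{eq:twist}
\La_F\to\pi_1V_F\text{ is onto.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Let $M=E\cup\bigcup V_F$. It is a closed orientable PL 4-manifold, hence smoothable, and it is aspherical by Lemma \ref{Lem:asph}. Let $\theta:\pi_1E\to\pi_1M$ be the quotient map. We regard $\La=\pi_1N_1$ as a subgroup of $\pi_1E$.

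\smallskip
\emph{Step 1: $\theta(\La)=\theta(\pi\cap\La)$.} Put $J_0=\pi$ and $J_j=\<J_{j-1},G_{F_j}\>$. Then $J_j$ contains $s_v$ for every $v$ lying over $F_1\cup\dots\cup F_j$. Hence $B_j\leq J_{j-1}$ and $J_l=G$.

Since $\chi(B_j)=D$, we have
\[
G_{F_j}=\La_{F_j}B_j,\qquad J_{j-1}=(J_{j-1}\cap\La)B_j .
\]
The group $L=\<J_{j-1}\cap\La,\ \La_{F_j}\>$ is normalized by $B_j$ and contains $B_j\cap\La$. So $J_j=LB_j$ and $J_j\cap\La=L$. By \eqref{eq:absorb}, $\theta(L)=\theta(J_{j-1}\cap\La)$. The claim follows by induction on $j$.

\smallskip
\emph{Step 2: $\theta(\La)=\pi_1M$.} The universal cover $\wt E$ is a tree of copies of $\U$, glued along walls. For each wall $\alpha$ of the base copy, let $r_\alpha$ be the lift of the doubling involution that fixes $\alpha$. The group $\pi_1E$ is generated by $\La$, the elements $r_\alpha r_\beta$, and the elements $r_\alpha\lambda r_\alpha$ with $\lambda\in\La$. Since $r_\alpha\lambda r_\alpha=(r_\alpha r_{\lambda\alpha})\lambda$, the last are not needed.

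Write $\alpha\sim\beta$ if $\theta(r_\alpha r_\beta)\in\theta(\La)$. This is an equivalence relation, and we must show that all walls are equivalent. As $\partial\U$ is connected, it suffices to treat two walls that meet in a rim. If the rim lies over $F$, then $r_\alpha r_\beta$ generates the circle factor in a $\La$-conjugate of $P_F$. When $F$ is not absorbing, \eqref{eq:twist} gives $\alpha\sim\beta$.

For $F=F_j$ we use descending induction on $j$. The face $F_j$ has a vertex lying in no earlier absorbing face. Let $e$ be an edge of $F_j$ at that vertex. Every other face containing $e$ is either not absorbing or comes later in the sequence. Going round a lift of $e$, we pass from $\alpha$ to $\beta$ through a chain of walls, crossing only rims over these other faces. Hence $\alpha\sim\beta$.

\smallskip
\emph{Step 3: the map to $Q$.} Extend $q$ to $G$ by sending $W$ to $1$. Folding the double gives a retraction $\pi_1E\to\La$, and so a homomorphism $\pi_1E\to Q$.

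This homomorphism kills each $P_F$. Indeed, the circle factor dies under folding, and $G_F$ is generated by elements of $W$ and possibly a conjugate of some $A_i\leq\ker q$. It therefore descends to $\pi_1M$.

By Steps 1 and 2, the group $\pi\cap\La$, which is the kernel of the original map $\chi$, surjects onto $\pi_1M$. The composite to $Q$ is the restriction of $q$. It is onto because $(q,\chi)$ is.
\end{proof}

In Theorem \ref{Thm:main}, the kernel of $\pi_1M\to Q$ is a quotient of $K_0=\ker(q,\chi)$. It remains to choose $\pi$.

\begin{proof}[Proof of Theorem \ref{Thm:Rips}]
Apply \cite[Theorem 1.1]{OW} to $Q\times D$. This gives a torsion-free hyperbolic group $\pi$ with a finite graphical $1/6$ presentation, and an epimorphism $\pi\to Q\times D$ whose kernel $K_0$ is nontrivial and has property (T). Such a presentation provides a finite aspherical 2-complex. The group $\pi$ is non-elementary since it contains $K_0$. Finite generation and property (T) pass to quotients, which proves the first statement. For the second, use the original construction of Rips \cite{Rips} instead.
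\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:profinite}]
Higman's group $H$ \cite{Hig} is finitely presented and infinite, and has no nontrivial finite quotient. It is therefore perfect, and by Mal'cev's theorem it has no nontrivial linear representation. Its presentation complex is aspherical \cite{DV}.

Write $Q\times D=\<x_1,\dots,x_k\mid w_1,\dots,w_m\>$, with each $w_j$ nontrivial in the free group on the $x_i$. For each $j$, amalgamate a copy of $H$ to this free group by identifying a generator of $H$ with $w_j$. Call the result $\pi'$, and put $\pi=H*\pi'$.

The group $\pi$ has a finite 2-dimensional classifying space, and is hyperbolic relative to its two free factors. Killing all the copies of $H$ gives $Q\times D$. So $K_0$ is generated by conjugates of copies of $H$. Every quotient of $K_0$ is therefore perfect, and maps trivially to every finite or linear group.
\end{proof}

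\section{A combination theorem for doubles}\label{Sect:double}

We recall a definition from \cite{DGO}. A family of subgroups $\{P_F\}$ is \emph{hyperbolically embedded} in a group if there is a relative generating set $X$ with two properties.
\begin{itemize}
\item The Cayley graph for $X\sqcup\bigsqcup P_F$ is hyperbolic.
\item For each $F$ and each $\ell$, only finitely many elements of $P_F$ can be reached from $1$ by a path of length at most $\ell$ that uses no edge of the complete subgraph on $P_F$.
\end{itemize}

We also recall the relative Milnor--\v Svarc Lemma \cite[Theorem 5.1]{CC}. Suppose that a finitely generated group acts isometrically and cocompactly, with discrete orbits, on a length space. Then that space is quasi-isometric to the Cayley graph coned off along the maximal isotropy subgroups.

\begin{thm}\label{Thm:double}
Let $N_1$ be a compact aspherical manifold with fundamental group $\La$. Suppose that $\partial N_1$ is divided along disjoint closed hypersurfaces $\Sigma_F$ into pieces $Y_c$, with each $\Sigma_F$ adjacent to two different pieces. Assume that all $\Sigma_F$ and $Y_c$ are aspherical and $\pi_1$-injective, that the $\pi_1\Sigma_F$ are nontrivial, and that conditions (1)--(3) of Proposition \ref{Prop:relhyp} hold for some family $\H'$. Let $E$ be the double of $N_1$ with tubular neighbourhoods of the $\Sigma_F$ removed.

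Then $E$ is aspherical, and the groups $P_F=\pi_1(\Sigma_F\times S^1)$ form a hyperbolically embedded family of subgroups of $\pi_1E$.
\end{thm}

\begin{proof}
The manifold $E$ is a graph of aspherical spaces with two vertices, and with an edge for each $Y_c$. So it is aspherical. Its universal cover is a tree of \emph{chambers}, and folding identifies each chamber with $\U=\wt N_1$, compatibly along walls. A boundary component of $\wt E$ runs through a line of chambers, meeting each in a rim. The circle factor of $P_F$ translates this line, so $P_F$ injects.

We identify walls and rims with the corresponding cosets in $\La$. By (3) and \cite[Proposition 9.4]{Hr} we have the following, for each $r$ and in the word metric.
\begin{itemize}
\item[($*$)] Let $\alpha\neq\beta$ be walls or rims. The intersection of their $r$-neighbourhoods lies uniformly close to $\alpha\cap\beta$ if this is a rim. Otherwise it has uniformly bounded diameter.
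\end{itemize}
The constants are uniform because there are only finitely many orbits of pairs within distance $2r$.

\smallskip
\emph{Hyperbolicity.} Let $C$ be the coned-off Cayley graph of $\La$ for the peripheral structure in (1). For a wall $\alpha$, let $C_\alpha$ be the Cayley graph of its stabilizer, coned off along its rims. By (2), (3) and \cite[Theorems 1.5, 9.1 and 10.1]{Hr}, walls are relatively quasiconvex, the graphs $C_\alpha$ are hyperbolic, and they embed quasi-isometrically in $C$.

We claim that, for each $r$, the $r$-neighbourhoods in $C$ of two distinct $C_\alpha$ and $C_\beta$ have intersection of uniformly bounded diameter. If not, there is a relative geodesic quadrilateral with two short sides, and with two very long sides joining points of $\alpha$ and of $\beta$ respectively.

Relative geodesic triangles are thin in the word metric \cite[Theorem 3.26]{OsinM}. So the vertices of one long side that are far from its ends are close, in the word metric, to the other long side. By relative quasiconvexity they are then close to both $\alpha$ and $\beta$. By ($*$) they form a bounded subset of $C$, which is a contradiction.

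Form a tree of spaces $\K$, with a copy of $C$ for each chamber and a copy of $C_\alpha$ for each wall. By the claim, thin hallways that cross a vertex space have bounded width. So the flaring condition holds, and $\K$ is hyperbolic by the combination theorem (\cite{BF}; see \cite{KS} for the metric version).

The cone points of the rims along a boundary component of $\wt E$ form a line in $\K$. This line is a geodesic, since it projects isometrically to the tree. Coning off all these lines gives a graph that is still hyperbolic \cite{KR}.

The group $\pi_1E$ acts cocompactly on this graph. The maximal isotropy subgroups are the conjugates of the $P_F$ and of the members of $\H'$, in the two copies of $\La$. Let $X$ consist of a finite generating set together with those members of $\H'$. By the relative Milnor--\v Svarc Lemma, the Cayley graph for $X\sqcup\bigsqcup P_F$ is hyperbolic.

\smallskip
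\emph{Local finiteness.} Fix a rim $\varrho\subset\U$ over $F$, and let $p$ be a closest point projection to $\varrho$ in the word metric. By \cite{Sis}, $p$ is coarsely Lipschitz and is uniformly bounded on every other peripheral coset. Moreover, if $p(x)$ and $p(y)$ are far apart, then a relative geodesic from $x$ to $y$ passes close to both. With relative quasiconvexity and ($*$), this shows that $p$ is uniformly bounded on every wall not containing $\varrho$.

Let $\U_j$, for $j\in\Z$, be the chambers along the boundary component determined by $\varrho$. Define a map $\rho$ from $\wt E$ to $\varrho\times\Z$ as follows. On $\U_j$ put $\rho=(p,j)$. Any other chamber lies behind a unique wall $\alpha$ of some $\U_j$ with $\varrho\not\subset\alpha$. On everything behind $\alpha$, let $\rho$ take a single value in $p(\alpha)\times\{j\}$. Then $\rho$ is a coarsely Lipschitz retraction of $\pi_1E$ onto $P_F$.

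This map is uniformly bounded on each coset of a member of $\H'$, since such a coset lies in one chamber. It is also uniformly bounded on every other boundary component. To see this, note that a component which misses all the $\U_j$ lies behind a single wall. A component which meets some $\U_j$ does so in a rim $\varrho'\neq\varrho$. By (3), the two walls of $\varrho'$ cannot both contain $\varrho$, so it meets at most two of the $\U_j$. It leaves them through walls containing $\varrho'$, behind which $\rho$ stays close to $p(\varrho')\times\{j\}$.

Thus every edge of the Cayley graph outside the complete subgraph on $P_F$ changes $\rho$ by a bounded amount. A path of length $\ell$ from $1$ that uses only such edges can therefore reach only a ball in $P_F$ of radius linear in $\ell$. Such a ball is finite.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Arm} M. A. Armstrong, Extending triangulations, \emph{Proc. Amer. Math. Soc.} 18 (1967).
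\bibitem{Bau} G. Baumslag, On generalised free products, \emph{Math. Z.} 78 (1962).
\bibitem{Bel} I. Belegradek, Aspherical manifolds with relatively hyperbolic fundamental groups, \emph{Geom. Dedicata} 129 (2007).
\bibitem{BO} I. Belegradek and D. Osin, Rips construction and Kazhdan property (T), \emph{Groups Geom. Dyn.} 2 (2008).
\bibitem{BF} M. Bestvina and M. Feighn, A combination theorem for negatively curved groups, \emph{J. Differential Geom.} 35 (1992).
\bibitem{Bow} B. Bowditch, Relatively hyperbolic groups, \emph{Internat. J. Algebra Comput.} 22 (2012).
\bibitem{CC} R. Charney and J. Crisp, Relative hyperbolicity and Artin groups, \emph{Geom. Dedicata} 129 (2007).
\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, \emph{Mem. Amer. Math. Soc.} 245 (2017).
\bibitem{Davis} M. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.
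\bibitem{DJ} M. Davis and T. Januszkiewicz, Hyperbolization of polyhedra, \emph{J. Differential Geom.} 34 (1991).
\bibitem{DS} C. Dru\c tu and M. Sapir, Tree-graded spaces and asymptotic cones of groups, \emph{Topology} 44 (2005).
\bibitem{DV} E. Dyer and A. Vasquez, Some small aspherical spaces, \emph{J. Austral. Math. Soc.} 16 (1973).
\bibitem{HJ} J. Hempel and W. Jaco, Fundamental groups of 3-manifolds which are extensions, \emph{Ann. of Math.} 95 (1972).
\bibitem{Hig} G. Higman, A finitely generated infinite simple group, \emph{J. London Math. Soc.} 26 (1951).
\bibitem{Hr} G. C. Hruska, Relative hyperbolicity and relative quasiconvexity for countable groups, \emph{Algebr. Geom. Topol.} 10 (2010).
\bibitem{Hull} M. Hull, Small cancellation in acylindrically hyperbolic groups, \emph{Groups Geom. Dyn.} 10 (2016).
\bibitem{KT} D. Kan and W. Thurston, Every connected space has the homology of a $K(\pi,1)$, \emph{Topology} 15 (1976).
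\bibitem{KR} I. Kapovich and K. Rafi, On hyperbolicity of free splitting and free factor complexes, \emph{Groups Geom. Dyn.} 8 (2014).
\bibitem{KS} M. Kapovich and P. Sardar, \emph{Trees of hyperbolic spaces}, American Mathematical Society, 2024.
\bibitem{MS} J. Maher and A. Sisto, Random subgroups of acylindrically hyperbolic groups and hyperbolic embeddings, arXiv:1701.00253.
\bibitem{MW} E. Mart\'inez-Pedroza and D. Wise, Relative quasiconvexity using fine hyperbolic graphs, \emph{Algebr. Geom. Topol.} 11 (2011).
\bibitem{OW} Y. Ollivier and D. Wise, Kazhdan groups with infinite outer automorphism group, \emph{Trans. Amer. Math. Soc.} 359 (2007).
\bibitem{Ol} A. Yu. Ol'shanskii, On residualing homomorphisms and $G$-subgroups of hyperbolic groups, \emph{Internat. J. Algebra Comput.} 3 (1993).
\bibitem{OsinM} D. Osin, Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems, \emph{Mem. Amer. Math. Soc.} 179 (2006).
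\bibitem{OsinE} D. Osin, Elementary subgroups of relatively hyperbolic groups and bounded generation, \emph{Internat. J. Algebra Comput.} 16 (2006).
\bibitem{OsinAH} D. Osin, Acylindrically hyperbolic groups, \emph{Trans. Amer. Math. Soc.} 368 (2016).
\bibitem{PS} N. Petrosyan and B. Sun, $L^2$-Betti numbers of Dehn fillings, arXiv:2412.16090.
\bibitem{RT} J. Ratcliffe and S. Tschantz, Some examples of aspherical 4-manifolds that are homology 4-spheres, \emph{Topology} 44 (2005).
\bibitem{Rips} E. Rips, Subgroups of small cancellation groups, \emph{Bull. London Math. Soc.} 14 (1982).
\bibitem{Sis} A. Sisto, Projections and relative hyperbolicity, \emph{Enseign. Math.} 59 (2013).
\bibitem{Sun} B. Sun, Cohomology of group theoretic Dehn fillings I: Cohen--Lyndon type theorems, \emph{J. Algebra} 542 (2020).
\end{thebibliography}

\end{document}
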